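\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{The Cayley table of every finite non-Abelian group has a non-extendable near transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A near transversal of a latin square is non-extendable if no transversal contains it. Keedwell's conjecture on sequenceable groups predicts that the Cayley table of every finite non-Abelian group has one. Goddyn and Halasz proved this when the Sylow 2-subgroups are cyclic and nontrivial, and M\"uyesser and Pokrovskiy proved it for sufficiently large groups. We prove it for all finite groups. For groups of odd order we also determine exactly which row, column, and symbol a near transversal can omit.
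\end{abstract}

\section{Introduction and main theorems}

Let $G$ be a group of order $n$. We regard its \defn{Cayley table} $L(G)$ as the set of \defn{cells} $(r,c,rc)$ with $r,c\in G$, and call the three coordinates the row, column, and symbol. A set of cells in which no two agree in any coordinate is a \defn{transversal} if it has size $n$ and a \defn{near transversal} if it has size $n-1$. A near transversal omits one row $r$, one column $c$, and one symbol $s$, and its \defn{defect} is $s^{-1}rc$. It is \defn{non-extendable}, that is, contained in no transversal, exactly when its defect is not $1$.

Call $G$ \defn{admissible} if its Sylow 2-subgroups are trivial or non-cyclic. The existence questions for transversals and near transversals of Cayley tables have both been answered.

\begin{theorem}[\cite{Bray,Evans,HallPaige,Wilcox} and \cite{GH}]\label{known}
Let $G$ be a finite group. Then $L(G)$ has a transversal if and only if $G$ is admissible, and $L(G)$ always has a near transversal.
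\end{theorem}

The second assertion is the group case of the conjecture of Brualdi, Ryser, and Stein, which Montgomery \cite{Montgomery} has since established for near transversals of all large latin squares. For an admissible group, however, Theorem \ref{known} only supplies subsets of transversals. If $G$ is Abelian this cannot be improved, because every defect equals the product of all elements of $G$. Non-Abelian groups are expected to behave differently.

\begin{conjecture}[Keedwell; see \cite{EvansBook} and {\cite[Conjecture 7]{GH}}]\label{keedwell}
If $G$ is a finite non-Abelian group, then $L(G)$ has a non-extendable near transversal.
\end{conjecture}

Goddyn and Halasz \cite{GH} deduced the inadmissible case from their theorem and left the admissible case open. The conclusion holds for every sequenceable group, and thus for the families surveyed in \cite{Ollis}. The strongest result so far is due to M\"uyesser and Pokrovskiy \cite{MP}, whose probabilistic methods show that all sufficiently large non-Abelian groups are sequenceable. Their threshold is not explicit. We settle the conjecture for groups of every order.

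\begin{theorem}\label{mainthm}
The Cayley table of a finite group $G$ has a non-extendable near transversal if and only if $G$ is non-Abelian or has exactly one involution.
\end{theorem}

In the terminology of Hsu and Keedwell \cite{HK}, Theorem \ref{mainthm} classifies the finite groups having a near complete mapping. It also decides, for every Cayley table, whether $n-1$ is the length of a maximal partial transversal (see \cite{EMW} for other lengths). When $n$ is odd we can say more. For large groups the next statement follows from \cite{MP}.

\begin{theorem}\label{oddthm}
Let $G$ be a group of odd order and let $r,c,s\in G$. Then $L(G)$ has a near transversal omitting row $r$, column $c$, and symbol $s$ if and only if $s^{-1}rc$ lies in the derived subgroup $G'$.
\end{theorem}

Most of our near transversals come from a small exchange. A \defn{twisted triple} is a set of cells
\[ (1,1,1),\qquad (x,y,xy),\qquad (yx,x^{-1},y) \qquad\text{with } xy\neq yx, \]
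and $G$ is \defn{twisted} if some transversal of $L(G)$ contains a twisted triple. Replacing these three cells by $(1,y,y)$ and $(x,x^{-1},1)$ gives a near transversal omitting row $yx$, column $1$, and symbol $xy$. So the Cayley table of a twisted group has a non-extendable near transversal.

\begin{lemma}\label{solvable}
If $G$ is solvable, admissible, and non-Abelian, then $L(G)$ has a non-extendable near transversal.
\end{lemma}

\begin{lemma}\label{nonsolvable}
Every finite non-solvable group is twisted.
\end{lemma}

Section \ref{tools} develops the constructions we need and proves Theorem \ref{oddthm}. Lemmas \ref{solvable} and \ref{nonsolvable} are proved in Sections \ref{solsec} and \ref{nonsolsec}, and Section \ref{conclusion} records what remains open. The two lemmas give the main theorem at once.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The product of all elements of an Abelian group is nontrivial exactly when the group has a unique involution. With Theorem \ref{known}, this settles the Abelian case. If $G$ is inadmissible, then $L(G)$ has a near transversal and no transversal. Every other group is covered by Lemma \ref{solvable} or Lemma \ref{nonsolvable}.
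\end{proof}

\section{Four constructions}\label{tools}

All groups are finite. By Burnside's theorem, a group with a cyclic Sylow 2-subgroup has a normal 2-complement. Together with the Feit--Thompson theorem, this shows that non-solvable groups are admissible. By Theorem \ref{known}, an admissible group $H$ has a \defn{complete mapping}, a permutation $\theta$ of $H$ for which $h\mapsto h\theta(h)$ is also a permutation. Multiplying on the right by $\theta(1)^{-1}$, we always take $\theta(1)=1$.

Let $G$ act transitively on $\Omega$, fix $o\in\Omega$, and let $H$ be the stabilizer of $o$. The orbits of $G$ on $\Omega\times\Omega$ are the \defn{orbitals}, and we write $(\alpha,\beta)\sim(\gamma,\delta)$ for pairs in the same orbital. The \defn{suborbit} of an orbital $\Delta$ is $\Delta(o):=\{\omega : (o,\omega)\in\Delta\}$. A permutation $T$ of $\Omega$ is \defn{balanced} if $T(o)=o$ and every orbital $\Delta$ contains exactly $|\Delta(o)|$ of the pairs $(\omega,T(\omega))$.

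The transversal built in the next proof is the coset construction of Hall and Paige \cite{HallPaige}, which Wilcox \cite{Wilcox} recast in terms of double cosets. We use the additional fact that cells can be prescribed in it.

\begin{lemma}\label{plant}
Suppose that $H$ is admissible and $T$ is balanced.
\begin{enumerate}
\item[(a)] Let $(r_i,c_i,s_i)$, $i\in I$, be cells with $T(r_io)=s_io$. If the points $r_io$ are distinct, the points $c_io$ are distinct, and the points $c_i^{-1}o$ are distinct, then some transversal of $L(G)$ contains all these cells.
\item[(b)] If $H$ is twisted, then so is $G$. If $L(H)$ has a non-extendable near transversal, then so does $L(G)$.
\item[(c)] Let $o,a,c$ be distinct points, let $b:=T(a)$ and $d:=T(c)$, and suppose that $b\neq c$, $(o,d)\sim(a,b)$, and $(o,a)\sim(d,c)$. Then $G$ is twisted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(o,c_io)\sim(r_io,T(r_io))$. As $T$ is balanced, there is therefore a permutation $S$ of $\Omega$ with $(o,S(\omega))\sim(\omega,T(\omega))$ for all $\omega$ and $S(r_io)=c_io$ for all $i$. Choose $x_\omega\in G$ with $x_\omega o=\omega$ and $x_\omega S(\omega)=T(\omega)$, taking $x_{r_io}=r_i$.

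The $c_i$ lie in distinct left cosets and in distinct right cosets of $H$. A double coset contains equally many cosets of each kind, and each of its left cosets meets each of its right cosets. So the $c_i$ extend to a set $\{u_\omega:\omega\in\Omega\}$ of representatives for the right cosets of $H$ with $u_\omega o=\omega$.

Let $\theta$ be a complete mapping of $H$ and put $\eta(h):=h\theta(h)$. For $\omega\in\Omega$ and $h\in H$ take the cell
\[ \bigl(x_\omega h,\ \theta(h)u_j,\ x_\omega\eta(h)u_j\bigr),\qquad\text{where } j:=\eta(h)^{-1}S(\omega). \]
The row determines $\omega$ and $h$. The column determines $h$ and $j$, and hence $\omega$. The symbol sends $o$ to $T(\omega)$, so it determines $\omega$, then $\eta(h)u_j$, and then $h$. Thus these cells form a transversal. The cell with $\omega=r_io$ and $h=1$ is $(r_i,c_i,s_i)$.

(b) Run the construction with $I=\emptyset$. The $|H|$ cells with $\omega=o$ form a transversal of the subsquare $L(H)$. We may replace them by any transversal or near transversal of $L(H)$.

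(c) Choose $x$ sending $(o,d)$ to $(a,b)$ and $y$ sending $(o,a)$ to $(d,c)$. Then $xyo=b\neq c=yxo$, so $x$ and $y$ define a twisted triple. Its rows send $o$ to $o,a,c$ and its symbols send $o$ to $o,b,d$. Applying $x$ to the points $o,yo,x^{-1}o$ gives $a,b,o$, and applying $y$ to the points $o,y^{-1}o,xo$ gives $d,o,c$. Since $T$ fixes only $o$, the points in each list are distinct, so (a) applies.
\end{proof}

We often use the following special case. Let $N\trianglelefteq G$ be admissible and let $\cT$ be a transversal of $L(G/N)$ containing $(1,1,1)$. The map sending the row of each cell of $\cT$ to its symbol is a balanced permutation of $G/N$. So (b) applies with $H=N$, and by (a) \emph{we may prescribe one cell of $L(G)$ above each cell of $\cT$.}

The second construction produces a balanced permutation when the Abelianization is a cyclic 2-group.

\begin{lemma}\label{affine}
Let $G/G'$ be a nontrivial cyclic 2-group. Then $G'/G''$ has odd order. If $G'\neq G''$, there are subgroups $N\trianglelefteq G$ and $H\geq N$ such that $G'/N$ is Abelian, $H/N$ is cyclic, $H$ is maximal of odd index, and $G/H$ has a balanced permutation.
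\end{lemma}

\begin{proof}
A 2-group with cyclic Abelianization is cyclic, which gives the first assertion. Now let $V=G'/N$ be an Abelian chief factor of $G$, and let $H/N$ be a Sylow 2-subgroup of $G/N$. Then $G/N=V\rtimes(H/N)$ acts on $V$ by affine maps, and the stabilizer of $0$ in $G$ is the maximal subgroup $H$. As $(v,-v)\sim(0,-2v)$ and $|V|$ is odd, the map $v\mapsto -v$ is balanced.
\end{proof}

The third construction is a longer exchange.

\begin{lemma}\label{long}
Let $N\trianglelefteq G$ be admissible, and let $a\in G$ have image $\bar a$ of order $\ell\geq3$ in $Q:=G/N$. Suppose that a transversal $\cT$ of $L(Q)$ contains $(1,1,1)$ and $(\bar a,\bar a,\bar a^2)$, and that $a^\ell=1$ or $Q=\langle\bar a\rangle$. If $a$ does not centralize $N$, then $L(G)$ has a non-extendable near transversal.
\end{lemma}

\begin{proof}
For $e\in\cT$, let $\sigma e$ be the cell of $\cT$ whose column is the column of $e$ times $\bar a$. Define $\tau e$ in the same way using symbols. All cycles of $\sigma$ and $\tau$ have length $\ell$. Let $e_0:=(1,1,1)$, $e_1:=\sigma e_0=\tau^2e_0$, and $e_*:=\tau^{-1}e_0$. Fix $h\in N$ and define elements of $aN$ by
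\[ a_{e_0}:=a^{1-\ell}h,\qquad a_{e_1}:=h^{-1}a,\qquad a_e:=a\ \text{ for every other } e\in\cT. \]
The product of the $a_e$ around each cycle of $\sigma$ is $1$. The same holds for each cycle of $\tau$ avoiding $e_0$, as such a cycle exists only if $Q\neq\langle\bar a\rangle$. We can therefore lift the column and symbol of each $e$ to $c_e,s_e\in G$ so that
\[ c_{\sigma e}=c_ea_e\ \text{ for all } e,\qquad s_{\tau e}=s_ea_e\ \text{ for all } e\neq e_*. \]
Put $r_e:=s_ec_e^{-1}$ and take a transversal of $L(G)$ containing all the cells $(r_e,c_e,s_e)$. Replace them by the cells $(r_e,c_{\sigma e},s_{\tau e})$ with $e\neq e_*$. The result is a near transversal omitting $r_{e_*}$, $c_{\sigma e_*}$, and $s_{e_0}$. Its defect is
\begin{equation}\label{defect}
s_{e_0}^{-1}s_{e_*}a_{e_*}=a_{e_0}a_{\tau e_0}a_{e_1}\cdots a_{e_*}=a^{1-\ell}\,(hah^{-1}a^{-1})\,a^{\ell-1}.
\end{equation}
It remains to choose $h$ not commuting with $a$.
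\end{proof}

\begin{proof}[Proof of Theorem \ref{oddthm}]
The product of all elements of $G$ is trivial in $G/G'$, so every defect lies in $G'$. The maps $(r,c,s)\mapsto(grk^{-1},kc,gs)$ preserve $L(G)$ and act transitively on the triples with a given value of $s^{-1}rc$. So it suffices to show that each element of $G'$ is a defect.

We use induction on $|G|$. For $G\neq1$, take $N\trianglelefteq G$ of prime index $\ell$ and $a\notin N$. Define $r_e,c_e,s_e$ as in the proof of Lemma \ref{long}, with $\cT=\{(q,q,q^2):q\in G/N\}$. Above each $e\in\cT$ lies the subsquare $\{(r_ex,\,yc_e,\,r_exyc_e):x,y\in N\}$, a copy of $L(N)$. For $e\neq e_*$, choose in it a partial transversal omitting exactly $r_e$, $c_e$, and $s_e$. For $e=e_*$ and any $z\in N'$, induction gives one omitting exactly $r_ez$, $c_e$, and $s_e$. Now add the cells $(r_e,c_{\sigma e},s_{\tau e})$ with $e\neq e_*$.

The resulting defect is \eqref{defect} multiplied by a conjugate of $z$, so it ranges over a whole coset of $N'$ as $z$ varies. Modulo $N'$, the map $h\mapsto hah^{-1}a^{-1}$ is a homomorphism from $N$ onto $G'/N'$. Hence every such coset in $G'$ occurs.
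\end{proof}

The last construction carries a twisted triple up through a cyclic 2-group. Evans and Wilcox lifted complete mappings through subgroups of index 2 (see \cite{EvansBook,Wilcox}), and the pattern of cosets below is the M\"obius ladder used in \cite{GH}.

\begin{lemma}\label{ladder}
Let $M\trianglelefteq G$ be twisted, let $G/M$ be a nontrivial cyclic 2-group, and let $M_2/M$ be its subgroup of order $2$. Let $R\leq M$ be normal in $M_2$, and use bars for images modulo $R$. Suppose that $\bar M_2\setminus\bar M$ contains a 2-element $\bar u$, of order $m$ say, and that $\bar M_2$ has more than $3m/2$ cyclic 2-subgroups which are neither contained in $\bar M$ nor conjugate to $\langle\bar u\rangle$. Then $G$ is twisted.
\end{lemma}

\begin{proof}
Let $\cT$ be a transversal of $L(M)$ containing a twisted triple with symbols $z_1,z_2,z_3$. At most $3m/2$ subgroups have the form $\langle\bar z_q^{-1}\bar u^{-i}\bar z_p\rangle$ with $p<q$ and $i$ odd. Let $\langle\bar v\rangle$ be a subgroup as in the hypothesis which is not of this form. For odd $i$ and $j$ we then have $\bar u^i\bar z_q\bar v^j\neq\bar z_p$ whenever $p\neq q$. Since $\langle\bar u\rangle$ and $\langle\bar v\rangle$ are not conjugate, we also have $\bar u^i\bar z\bar v^j\neq\bar z$ for every $\bar z\in\bar M$.

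Join each $\bar z\in\bar M$ to $\bar u\bar z\bar v$ and to $\bar u\bar z\bar v^{-1}$. A walk of odd length from $\bar z$ ends at some $\bar u^i\bar z\bar v^j$ with $i$ and $j$ odd. So this graph has a bipartition with $\bar z_1,\bar z_2,\bar z_3$ on one side. Taking preimages, we get $u,v\in M_2\setminus M$ and a partition $M=Z_0\sqcup Z_1$ with $z_1,z_2,z_3\in Z_0$ and
\begin{equation}\label{flip}
uZ_\delta v=uZ_\delta v^{-1}=Z_{1-\delta}\qquad(\delta=0,1).
\end{equation}

Let $gM$ generate $G/M$, which has order $2k$ say. For $0\leq i<k$ put $\alpha_i=\beta_i:=g^i$, $\alpha_{i+k}:=g^iu$, and $\beta_{i+k}:=vg^i$, and read indices modulo $2k$. Consider the cells
\[ (\alpha_ix,\ y\beta_{i+\delta},\ \alpha_iz\beta_{i+\delta}),\qquad i\in\Z_{2k},\ \ \delta\in\{0,1\},\ \ (x,y,z)\in\cT,\ \ z\in Z_\delta. \]
They use every row and every column once. For $0\leq i<k$, the symbols in the coset $g^{2i+\delta}M$ come from the indices $i$ and $i+k$. If $i+\delta<k$, they form the sets $g^iZ_\delta g^{i+\delta}$ and $g^iuZ_\delta vg^{i+\delta}$. If $i+\delta=k$, they form the sets $g^iZ_1v$ and $g^iuZ_1$. In both cases \eqref{flip} shows that the two sets partition the coset. So we have a transversal of $L(G)$, and the twisted triple occurs among the cells with $i=\delta=0$.
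\end{proof}

\section{Proof of Lemma \ref{solvable}}\label{solsec}

Write $V_4$ for the Klein four-group. We begin with three claims about groups having $V_4$ as a quotient.

\begin{claim}\label{klein}
If $G$ is non-Abelian and has an admissible normal subgroup $N$ with $G/N\cong V_4$, then $G$ is twisted.
\end{claim}

Any two distinct nontrivial cosets of $N$ generate $G$. If every $x\notin N$ commuted with the two other nontrivial cosets, then $G$ would be Abelian. So there are non-commuting $x$ and $y$ whose images $\bar x,\bar y$ generate $G/N$. The image of their twisted triple, together with $(\bar y,\bar x\bar y,\bar x)$, is a transversal of $L(G/N)$. Now apply Lemma \ref{plant}(a).

\begin{claim}\label{index2}
Let $Q$ be a non-cyclic 2-group with an element $g$ of order $|Q|/2\geq4$. Then some transversal of $L(Q)$ contains $(1,1,1)$ and $(g,g,g^2)$. If $Q$ is non-Abelian, then it is twisted.
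\end{claim}

Let $g$ have order $2h$, so that $h$ is even, and take $t\notin\langle g\rangle$. Then $tg=g^et$ and $t^2=g^f$ with $e$ odd and $f$ even. For $0\leq p<h$, set $p':=p$ if $e\equiv1\pmod 4$ and $p':=h-1-p$ otherwise. Given integers $\alpha,\beta,\gamma,\delta$, consider the following cells, specified by row and column:
\begin{align*}
A_p&:=(g^{\alpha+p},\ g^{\beta+p}), & B_p&:=(g^{\alpha+h+p},\ g^{\delta+p}t),\\
C_p&:=(g^{\gamma+p'}t,\ g^{\beta+h+p}), & D_p&:=(g^{\gamma+h+p'}t,\ g^{\delta+h+p}t).
\end{align*}
They use every row and every column once. The symbols have the form $g^i$ in the families $A$ and $D$, and the form $g^it$ in the families $B$ and $C$. In each family $i$ is a linear function of $p$ with slope $2$ modulo $4$, so it runs once through a parity class modulo $2h$. The four parities have even sum. Hence the cells form a transversal if and only if $B$ and $C$ have different parities, which can always be arranged by changing $\gamma$. Taking $\alpha=\beta=0$ proves the first assertion.

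Now let $Q$ be non-Abelian. If $h\geq4$, take $x=g^{h-1}$ and $y=t$, put $\alpha=\beta=-1$ and $\delta=0$, and choose $\gamma$ so that $C_2$ lies in row $tx$. Then $\{A_1,B_0,C_2\}$ is the twisted triple of $x$ and $y$. The symbols $g^{h-1}t$ of $B_0$ and $t$ of $C_2$ have different parities, as required. If $h=2$, take $x=g$ and $y=t$. Their twisted triple is extended to a transversal by $(g^2,g)$, $(g^3,g^3t)$, $(gt,g^2)$, together with $(t,g^2t)$, $(g^2t,gt)$ in the dihedral group and $(t,gt)$, $(g^2t,g^2t)$ in the quaternion group.

\begin{claim}\label{twogroups}
Let $Q$ be a non-cyclic 2-group with no admissible normal subgroup $N$ such that $Q/N\cong V_4$. Then $Q\cong\Z_2^3$ or $Q$ has an element of order $|Q|/2\geq4$. Consequently, every non-Abelian 2-group is twisted.
\end{claim}

Every normal subgroup with quotient $V_4$ is cyclic and nontrivial. Let $\Phi$ be the Frattini subgroup of $Q$. If $\Phi=1$, then $Q\cong\Z_2^3$, so assume $\Phi\neq1$. If $|Q:\Phi|\geq8$, then each involution lies in a cyclic subgroup containing $\Phi$. In that case $Q$ has a unique involution and so is generalized quaternion, contradicting $|Q:\Phi|\geq 8$. Thus $Q/\Phi\cong V_4$ and $\Phi$ is cyclic. As $\Phi$ is generated by squares, $\Phi=\langle g^2\rangle$ for some $g$, which has order $|Q|/2$. The last assertion now follows from Claims \ref{klein} and \ref{index2}.

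\begin{proof}[Proof of Lemma \ref{solvable}]
We use induction on $|G|$ and consider three cases.

\emph{Case 1: $G$ has a normal subgroup $N$ of odd prime index.} Then $N$ is admissible. Some $a\notin N$ fails to centralize $N$, since otherwise $G$ would be Abelian. Apply Lemma \ref{long} with $\cT=\{(q,q,q^2):q\in G/N\}$.

\emph{Case 2: Case 1 fails and $V_4$ is a quotient of $G$.} By Claim \ref{klein}, we may assume that every normal subgroup with quotient $V_4$ is inadmissible. Let $O$ be the normal 2-complement of one of them. Then $G=O\rtimes Q$, where the Sylow 2-subgroup $Q$ satisfies the hypothesis of Claim \ref{twogroups}. If $Q$ is non-Abelian, it has a transversal containing a twisted triple, and Lemma \ref{plant}(a) lifts this triple to $G$. So assume that $Q$ is Abelian. Then $O\neq1$, and $Q$ does not centralize $O$ because Case 1 fails.

Suppose $Q\cong\Z_m\times\Z_2$ with $m\geq4$. Its elements of order $m$ generate it, so one of them does not centralize $O$. Claim \ref{index2} and Lemma \ref{long} finish the proof.

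Otherwise $Q=\langle a,b,c\rangle\cong\Z_2^3$, where $a$ does not centralize $O$. The subgroup $M:=O\rtimes\langle a,b\rangle$ is twisted by Claim \ref{klein}. The involutions $ca$, $cb$, $cab$ lie outside $M$, and no two of $c,ca,cb,cab$ are conjugate. One of $cb$ and $cab$ does not centralize $O$, so it has at least three conjugates. Hence there are at least five involutions outside $M$ which are not conjugate to $c$. Lemma \ref{ladder} applies with $R=1$ and $\bar u=c$.

\emph{Case 3: $G/G'$ is a nontrivial cyclic 2-group.} Take $N$ and $H$ from Lemma \ref{affine}. As $H$ has odd index, its Sylow 2-subgroups are non-cyclic. So $H$ is admissible and $|N|$ is even. By induction and Lemma \ref{plant}(b), it suffices to show that $H$ is non-Abelian.

If $H$ were Abelian, then the normal subgroup $C_G(N)$ would contain $H$. Now $H$ is maximal, and it is not normal because Case 1 fails. So $N$ would be central, and $G'$ would be nilpotent of even order. This is impossible, as $G'/G''$ has odd order.
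\end{proof}

\section{Proof of Lemma \ref{nonsolvable}}\label{nonsolsec}

We use the classification of finite simple groups. For most sporadic groups we rely on the double coset systems found during the proof of the Hall--Paige conjecture, which Evans calls W-systems. They are due to Bray for $J_4$ and to Evans for the other groups.

\begin{theorem}[\cite{Bray,Evans}]\label{sporadic}
Let $S$ be a sporadic simple group with no doubly transitive action. Then there are a non-solvable proper subgroup $K<S$ and permutations $\phi,\psi$ of the set of double cosets $KgK$ such that, for every double coset $D$,
\begin{equation}\label{wsystem}
|D|=|\phi(D)|=|\psi(D)|\qquad\text{and}\qquad\psi(D)\subseteq D\,\phi(D).
\end{equation}
\end{theorem}

For any group $S$ and subgroup $K$, condition \eqref{wsystem} gives a balanced permutation of $S/K$, essentially as in \cite{Wilcox}. Indeed, join $\omega\in Do$ to $\omega'\in\psi(D)o$ when $(\omega,\omega')$ lies in the orbital corresponding to $\phi(D)$. This bipartite graph has an edge, its sides have equal size, and $K$ is transitive on each side. It is therefore regular and has a perfect matching. The union of these matchings has the right number of pairs in each orbital. In particular it has exactly one fixed point, which we move to $o$ by conjugation.

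Lemma \ref{ladder} will need the following estimate.

\begin{lemma}\label{conjugates}
Let $X$ be a group with no nontrivial solvable normal subgroup. Then every nontrivial cyclic 2-subgroup $A$ of $X$ has more than $3|A|/2$ conjugates.
\end{lemma}

\begin{proof}
Suppose that $|X:N_X(A)|\leq3|A|/2$. Let $z$ be the involution in $A$ and let $\mathcal D$ be its conjugacy class. As $N_X(A)\leq C_X(z)$, the size of $\mathcal D$ divides $|X:N_X(A)|$. The set $\mathcal O$ of members of $\mathcal D$ not commuting with $z$ is nonempty, since $\langle\mathcal D\rangle$ is not Abelian. Every orbit of $A$ on $\mathcal O$ is regular. It follows that $\mathcal O$ is a single orbit of size $|A|$, that $C_X(z)=N_X(A)$, and that $F:=\mathcal D\setminus\mathcal O$ has size $f\leq|A|/2$. Glauberman's $Z^*$-theorem \cite{Glauberman} gives $f\geq2$.

Suppose first that no member of $F\setminus\{z\}$ commutes with a member of $\mathcal O$. Then commuting is an equivalence relation on $\mathcal D$ with classes of size $f$. The stabilizer in $A$ of a class inside $\mathcal O$ has order $f$, so it contains $z$. Thus $z$ normalizes the Abelian 2-group generated by that class. Hence $\langle z,z'\rangle$ is a 2-group for all $z'\in\mathcal D$. By the Baer--Suzuki theorem $z$ lies in a normal 2-subgroup of $X$, a contradiction.

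As $A$ is transitive on $\mathcal O$, each member of $\mathcal O$ therefore commutes with some $y\in F\setminus\{z\}$. Such a $y$ normalizes $A$ and commutes with exactly $|C_A(y)|$ members of $\mathcal O$. An automorphism of order at most 2 of a cyclic 2-group $A$ fixes $2$, $|A|/2$, or $|A|$ elements. But $y$ commutes with only $f$ members of $\mathcal D$, two of which are $y$ and $z$. So $|C_A(y)|=2$, and $|A|=|\mathcal O|\leq2(f-1)<|A|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonsolvable}]
Let $G$ be non-solvable, and assume that all smaller non-solvable groups are twisted. Claims \ref{triangles}--\ref{simple} deal with the case in which $G$ has a non-Abelian simple quotient $S$. We let $G$ act on coset spaces of $S$ through this quotient. If $K\leq S$ has non-cyclic Sylow 2-subgroups, then its preimage in $G$ is admissible.

\begin{claim}\label{triangles}
Let $K<S$ have admissible preimage in $G$. Suppose that every double coset $D$ of $K$ satisfies $D=D^{-1}\subseteq D^2$, and that some suborbit has size at least $3$. Then $G$ is twisted.
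\end{claim}

Condition \eqref{wsystem} holds with $\phi$ and $\psi$ the identity. So there is a balanced permutation $T$ which preserves each suborbit $\Delta(o)$ and has $(\omega,T(\omega))\in\Delta$ for $\omega\in\Delta(o)$. In a suborbit of size at least 3, choose $c$ and $b\notin\{c,T(c)\}$, and put $a:=T^{-1}(b)$ and $d:=T(c)$. As $\Delta$ is symmetric, it contains $(o,d)$, $(a,b)$, $(o,a)$, and $(d,c)$. Lemma \ref{plant}(c) applies.

\begin{claim}\label{higher}
If $S$ is of Lie type and of rank at least $2$, or is the Tits group, then $G$ is twisted.
\end{claim}

This follows Wilcox's use of parabolic subgroups \cite{Wilcox}. See \cite{Carter} for the facts about $BN$-pairs. Let $W$ be the Weyl group and write $C(w):=BwB$. We first show, by induction on length, that
\begin{equation}\label{bruhat}
C(w)\subseteq C(w)^2\qquad\text{whenever } w^2=1.
\end{equation}
For $w\neq1$, take a simple reflection $s$ with $\ell(sw)<\ell(w)$, and recall that $C(s)^2=B\cup C(s)$. If $sw=ws$, put $w':=sw$. Then $C(w)=C(s)C(w')=C(w')C(s)$, so
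\[ C(w)^2=C(w')C(s)^2C(w')\supseteq C(w')C(s)C(w')=C(s)C(w')^2\supseteq C(w). \]
If $sw\neq ws$, then $w':=sws$ has length $\ell(w)-2$. Now $C(w)=C(s)C(w')C(s)$, so $C(w)^2\supseteq C(s)C(w')^2C(s)\supseteq C(w)$. This proves \eqref{bruhat}.

Next choose a maximal parabolic subgroup $W_J$ all of whose double cosets are closed under inversion. We take the stabilizer of a vertex of the simplex in type $A$, of the cross-polytope in types $B$, $C$, $D$, and of the polygon when $W$ is dihedral. We take the stabilizer of a minuscule weight in types $E_6$ and $E_7$, and of a long root in types $E_8$ and $F_4$. In each case the orbit of a pair of vectors is determined by their inner product, which gives the required symmetry. The unique shortest element $w$ of each double coset then satisfies $w^2=1$. By \eqref{bruhat}, every double coset $D$ of $K:=BW_JB$ satisfies $D=D^{-1}\subseteq D^2$.

The Sylow 2-subgroups of $K$ are non-cyclic. In characteristic 2 this is because $K$ has odd index, and in odd characteristic it is because $K$ contains a group $SL_2$, $PSL_2$, $SU_3$, or $PSU_3$ over a field of odd order. A primitive group with a nontrivial suborbit of size at most 2 is cyclic or dihedral \cite{Wielandt}. So Claim \ref{triangles} applies.

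The Tits group has the same five orbitals as ${}^2F_4(2)$ on the 1755 cosets of a maximal parabolic subgroup of the latter \cite{Atlas}. Since 1755 is odd, Claim \ref{triangles} applies to it as well.

\begin{claim}\label{rankone}
If $S$ is of Lie type and of rank $1$, then $G$ is twisted.
\end{claim}

Here $G$ is doubly transitive on a set $\Lambda$ of at least five points. Let $B$ now denote the stabilizer in $G$ of $\alpha\in\Lambda$. If $B$ is admissible, Claim \ref{triangles} applies. So assume that $B$ has a cyclic Sylow 2-subgroup $C$ of order $t\geq2$, with normal complement $O$. Let $P\geq C$ be a Sylow 2-subgroup of $G$. As $P$ is non-cyclic, $f:=|P:C|$ is even, and it is the 2-part of $|\Lambda|$.

We construct a balanced permutation of $\Omega:=G/O$, whose point stabilizer $O$ is admissible. The set $\Omega$ is a union of \defn{fibres} of size $t$, one above each point of $\Lambda$. The pairs lying within a fibre form $t$ \defn{inner} orbitals, each with a suborbit of size 1. Call the other orbitals \defn{outer}.

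Let $\beta\in\Lambda\setminus\{\alpha\}$. The stabilizer $G_{\alpha\beta}$ has odd index in both $G_\alpha$ and $G_\beta$. So it acts regularly on the fibres above $\alpha$ and $\beta$ through its unique cyclic quotient of order $t$. Label both fibres by $\Z_t$ so that a generator adds 1. The outer orbitals meet this pair of fibres in the sets $\{(i,i+j):i\in\Z_t\}$ with $j\in\Z_t$. Thus there are $t$ outer orbitals, and each joins any given point to exactly one point of every other fibre. The two matchings
\[ \pi_0:i\mapsto-i\qquad\text{and}\qquad\pi_1:i\mapsto1-i \]
together contain exactly two pairs from each outer orbital.

The group $P$ acts regularly on the orbit $Po$, which is a union of $f$ fibres. Take a complete mapping $\theta$ of $P$ and set $T(go):=g\theta(g)o$ for $g\in P$. Since $(go,T(go))\sim(o,\theta(g)o)$, these pairs meet each inner orbital once and each outer orbital $f-1$ times. The number $|\Lambda|-f$ of remaining fibres is a multiple of $2f$. Arrange them in a cycle, and define $T$ from each to the next by a $G$-translate of $\pi_0$ or $\pi_1$, alternately. Each outer orbital now contains $|\Lambda|-1$ pairs, so $T$ is balanced.

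Suppose that $|\Lambda|>f$, and let $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ be consecutive fibres of the cycle. Choose $a\in\gamma_1$ and $c\in\gamma_3$, and put $b:=T(a)$ and $d:=T(c)$. We may translate the matching from $\gamma_1$ to $\gamma_2$ by any element fixing both fibres. This preserves the orbital of each of its pairs and moves $a$ to any point of $\gamma_1$. So we can arrange that $(o,a)\sim(d,c)$. Translating the matching from $\gamma_3$ to $\gamma_4$, we can also arrange that $(o,d)\sim(a,b)$. Lemma \ref{plant}(c) applies.

Finally, suppose that $|\Lambda|=f$ is a power of 2. The degree $q^3+1$ of a unitary or Ree group is never a power of 2, and Suzuki groups have odd degree. So $S=PSL_2(q)$ with $q+1=f\geq8$, and $P$ has a non-Abelian dihedral quotient. By Claim \ref{twogroups} we may choose $\theta$ so that its transversal contains a twisted triple. As $P$ is regular on $\Omega$, Lemma \ref{plant}(a) applies to this triple.

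\begin{claim}\label{simple}
If $G$ has a non-Abelian simple quotient $S$, then $G$ is twisted.
\end{claim}

The alternating groups, the Mathieu groups, $HS$, and $Co_3$ have doubly transitive actions whose point stabilizers have non-cyclic Sylow 2-subgroups. Claim \ref{triangles} applies to them. For every other sporadic group, the preimage in $G$ of the subgroup $K$ from Theorem \ref{sporadic} is non-solvable, hence admissible and, by induction, twisted. There is a balanced permutation of $S/K$, so Lemma \ref{plant}(b) applies. Claims \ref{higher} and \ref{rankone} cover the remaining simple groups.

\medskip

We may now assume that $G\neq G'$. Suppose that $G/N$ has odd prime order or is isomorphic to $V_4$ for some $N\trianglelefteq G$. Then $N$ is non-solvable and $G/N$ is admissible, so we are done by induction and Lemma \ref{plant}(b). Hence we may assume that $G/G'$ is a nontrivial cyclic 2-group. If $G'\neq G''$, then the subgroup $H$ from Lemma \ref{affine} is non-solvable, and the same argument applies.

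This leaves the case in which $M:=G'$ is perfect. By induction $M$ is twisted, and we check the remaining hypothesis of Lemma \ref{ladder}. Let $R$ be maximal among the normal subgroups of $M_2$ properly contained in $M$. Then $\bar M$ is a product of non-Abelian simple groups and is a minimal normal subgroup of index 2 in $X:=\bar M_2$.

If $X$ has a nontrivial solvable normal subgroup, then $X=\bar M\times\langle\bar u\rangle$ for a central involution $\bar u$. The subgroups $\langle\bar uw\rangle$, with $w$ an involution of $\bar M$, are more than three in number. So Lemma \ref{ladder} applies.

Otherwise, we show that the cyclic 2-subgroups of $X$ not contained in $\bar M$ fall into at least two conjugacy classes. Let $e$ be the 2-part of $|\bar M|$. By Frobenius' theorem, $e$ divides the number of 2-elements of $X$ and the number of 2-elements of $\bar M$. If all 2-elements outside $\bar M$ generated conjugates of one subgroup $A$, then $e$ would divide $|X:N_X(A)|\,|A|/2$. This forces $|N_X(A):A|$ to be odd, so $A$ would be a cyclic Sylow 2-subgroup of the non-solvable group $X$, which is impossible.

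Choose non-conjugate subgroups $\langle\bar u\rangle$ and $\langle\bar v\rangle$ of this kind, the first having order $m$ and the second having order at least $m$. By Lemma \ref{conjugates}, $\langle\bar v\rangle$ has more than $3m/2$ conjugates. Lemma \ref{ladder} now shows that $G$ is twisted.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Theorem \ref{mainthm} does not prove Keedwell's stronger conjecture that every non-Abelian group of order at least 10 is sequenceable. A sequencing is a near transversal whose map from rows to symbols is a single path, and Lemma \ref{plant} gives no control over the cycles of that map.

Theorem \ref{oddthm} suggests a question lying between the two. Every defect in $L(G)$ belongs to the coset of $G'$ containing the products of all elements of $G$, and this may be the only restriction.

\begin{conjecture}\label{defects}
For every finite group $G$, each element of this coset is the defect of a near transversal of $L(G)$.
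\end{conjecture}

Conjecture \ref{defects} holds for sufficiently large groups by \cite{MP} and for groups of odd order by Theorem \ref{oddthm}. It would imply both Theorem \ref{known} and Theorem \ref{mainthm}. One obstacle to proving it by the methods above is Lemma \ref{ladder}, which preserves an exchange on three cells but not an arbitrary near transversal.

\end{document}
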